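\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\title{Universality of nodal percolation for bivariate random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the long range connections of the nodal domains of
\[
\sum_{k,l\ge 1}\varphi\Big(\frac kn,\frac ln\Big)\,a_{k,l}\cos(kx)\cos(ly),
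\]
where the $a_{k,l}$ are i.i.d., standardized, and have a finite moment of sufficiently high order. Random signs are allowed. For a smooth, symmetric, positive definite window $\varphi$, we prove that the joint law of all the crossing events drawn on a grid of mesh $n^{-c}$ is within $n^{-c}$, in total variation, of the corresponding law for a stationary Gaussian field. In particular, the nodal lines satisfy the Russo--Seymour--Welsh estimates and reach macroscopic size. For the sharp cut-off $1\le k,l\le n$, we prove the same universality for the sign pattern of the polynomial at its Chebyshev nodes, and deduce that this pattern obeys Cardy's formula. The proof combines a cumulant expansion in frequency with multi-point arm estimates in space, which are established without independence or positive association.
\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

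Which features of the zero set of a random function are independent of the law of its coefficients? For bivariate trigonometric polynomials, Angst, Pham and Poly \cite{APP} showed that the nodal length in a microscopic window and the mean total length are two such features. Their work has been followed by results on the mean nodal volume on manifolds \cite{KSW}, on the mean number of nodal domains \cite{Sar}, and on rates of convergence \cite{CP}. In the other direction, the variance of the number of zeros in one variable does depend on the kurtosis of the coefficients \cite{BCP,DNN}. All these quantities are, exactly or approximately, sums of local contributions. They do not tell us where a nodal line goes, or whether it ever travels a macroscopic distance.

\medskip

Bogomolny and Schmit \cite{BS} predicted that, at large scales, the nodal domains of random waves behave like the clusters of critical percolation. Rigorous support for this picture comes from the box-crossing, or Russo--Seymour--Welsh, estimates proved by Beffara and Gayet \cite{BG} and extended in \cite{BMW,RV,MV,KST}. These concern positively associated fields, and so do their analogues for shot noise \cite{LM}. A Fourier series with random signs offers neither a known positive association nor a representation by spatially independent noise. We show in this article that its macroscopic nodal connections are nevertheless the Gaussian ones.

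\medskip

Let $(a_k)$, $k=(k^1,k^2)\in\{1,2,\dots\}^2$, be i.i.d. real variables with mean $0$ and variance $1$. Let $q\not\equiv0$ be a non-negative Schwartz function on $\R^2$, invariant under the symmetries of the square, and let $\varphi(\omega)=\int q(x)e^{-i\omega\cdot x}dx$. For $x=(x^1,x^2)\in[0,\pi]^2$, set
\begin{equation}\label{def.f}
f_n^\varphi(x)=\sum_{k}\varphi(k/n)\,a_k\cos(k^1x^1)\cos(k^2x^2).
\end{equation}
The window $\varphi$ may be chosen with support in $[-1,1]^2$, in which case $f_n^\varphi$ is a trigonometric polynomial of degree at most $n$ in each variable. We denote by $G$ the centered stationary Gaussian field on $\R^2$ with covariance $q*q$. For a Gaussian window, $G$ is the Bargmann--Fock field, up to scaling.

A \emph{grid} $\Gamma$ consists of the lines $\{x^\alpha=u\}$, $u\in\Gamma^\alpha$, $\alpha=1,2$, where $\Gamma^1,\Gamma^2\subset\R$ are finite. Its \emph{cells} are the closed bounded rectangles cut out by these lines, its \emph{edges} are their sides, and its \emph{box} is their union. It is \emph{$r$-regular} if $\Gamma^\alpha\subset(0,\pi)$ and the points of $\Gamma^\alpha\cup\{0,\pi\}$ are at least $r$ apart, for $\alpha=1,2$. Given a union of cells $D$, two disjoint unions of edges $S,T\subset\partial D$, and a sign, one may ask whether a path in $D\cap\{\pm f>0\}$ joins $S$ to $T$. The \emph{crossing vector} $\cc_\Gamma(f)$ is the list of the answers to all these questions.

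\begin{thm}[Macroscopic universality, Theorem \ref{thm.final} below]\label{thm.smooth}
There are absolute constants $p_0<\infty$ and $c>0$ with the following property. If $\E|a_k|^{p_0}<\infty$, then for all large $n$ and every $n^{-c}$-regular grid $\Gamma$,
\[
d_{TV}\Big(\cc_\Gamma(f_n^\varphi),\ \cc_\Gamma\big(G(n\,\cdot)\big)\Big)\le n^{-c}.
\]
\end{thm}

Here $d_{TV}$ is the total variation distance between the laws, and how large $n$ must be depends only on $q$ and on the law of the coefficients. Thus the series built from any two such laws can be coupled so that, with high probability, they cross exactly the same domains of the grid. To our knowledge, this is the first universality result of this non-local kind for random trigonometric series, and even the following consequence is new for non-Gaussian coefficients.

\begin{cor}[Box-crossing property]\label{cor.rsw}
Assume $\E|a_k|^{p_0}<\infty$, and let $\mathcal R\subset(0,\pi)^2$ be a closed axis-parallel rectangle. For large $n$, the probability that a connected component of $\{f_n^\varphi=0\}\cap\mathcal R$ joins the left and right sides of $\mathcal R$ lies in $[c_1,1-c_1]$, where $c_1>0$ depends only on the aspect ratio of $\mathcal R$. Moreover, for an absolute $c_2>0$, with probability at least $1-n^{-c_2}$ all the nodal domains of $f_n^\varphi$ in $[0,\pi]^2$ have area at most $n^{-c_2}$.
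\end{cor}

Our second result concerns the polynomials of \cite{APP} themselves,
\[
f_n(x)=\sum_{1\le k^1,k^2\le n}a_k\cos(k^1x^1)\cos(k^2x^2).
\]
Such a polynomial is determined by its values at the Chebyshev nodes $\frac{\pi}{n+1}(y+(\frac12,\frac12))$, $y\in\{0,\dots,n\}^2$. Triangulate this array by adding the diagonals of direction $(1,1)$, and let $\bar f_n$ be the piecewise affine function that agrees with $f_n$ at the nodes. Let $\bar g_n$ be obtained in the same way from independent standard Gaussian values. The components of $\{\bar g_n>0\}$ correspond to the open clusters of critical site percolation on the triangular lattice.

\begin{thm}[Cardy's formula, Theorem \ref{thm.final} below]\label{thm.cardy}
If $\E|a_k|^{p_0}<\infty$, then for all large $n$ and every $n^{-c}$-regular grid $\Gamma$,
\[
d_{TV}\big(\cc_\Gamma(\bar f_n),\,\cc_\Gamma(\bar g_n)\big)\le n^{-c}.
\]
In particular, let $D\subset(0,\pi)^2$ be a closed simple polygon with axis-parallel sides and let $S,T$ be disjoint closed arcs of $\partial D$. Identify $x$ with $x^1+e^{2i\pi/3}x^2\in\mathbb C$, and map $D$ conformally onto an equilateral triangle $ABC$ of side $1$, sending $S$ to $[A,B]$ and $T$ to a segment $[C,X]\subset[C,A]$. Then
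\[
\lim_{n\to\infty}\PP\big(\text{a path in }D\cap\{\bar f_n>0\}\text{ joins }S\text{ to }T\big)=|CX|.
\]
\end{thm}

The value of the limit comes from Smirnov's theorem \cite{Smi}. Cardy's formula has been transferred before to dependent models, notably to local rearrangements of an independent configuration \cite{CNS}. Here each color depends on all the $n^2$ coefficients.

\begin{rem}
These theorems do not come from an approximation of the functions themselves. If the $a_k$ are signs and $g$ denotes the series \eqref{def.f} with Gaussian coefficients, Parseval's identity gives $\E\|f_n^\varphi-g\|_2^2\ge(2-2\sqrt{2/\pi})\,\E\|g\|_2^2$ in every coupling. Moreover, crossing events are noise sensitive \cite{BKS,GV}, so that even a small relative error would not be enough.
\end{rem}

\begin{rem}
Two questions are left open. Theorem \ref{thm.cardy} is about $\bar f_n$, and we do not treat the exact nodal lines of $f_n$, whose kernel changes sign and decays slowly. Also, $p_0$ is large, and we do not know whether a second moment suffices, as it does in \cite{APP}.
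\end{rem}

Let us explain the mechanism. Through the discrete cosine transform, the coefficients define a noise on about $n^2$ sites, and our functions are local averages of this noise. We deform it into a Gaussian white noise and expand the derivative of a crossing probability in cumulants. After summation over the frequencies, the $j$-th cumulant contributes $n^{2-j}$ times a sum over the roughly $n^{2(j-1)}$ tuples of sites that satisfy a relation $\pm y_1\pm\dots\pm y_j\approx0$ in each coordinate. Only tuples of pivotal sites count. If a site is pivotal with probability $n^{-1-\eta}$, and distant sites behave independently, the total is $n^{-\eta j}$. Universality should therefore follow from the fact that the four-arm exponent exceeds one.

The difficulty is that these multi-point estimates are needed for the non-Gaussian noise. We obtain them by applying the same expansion to the arm events themselves, cut into annuli whose ratio of radii is a very small power of $n$. An annulus hit by a derivative is discarded, at a small cost, and only events of strictly smaller scale appear in its place. The resulting system of inequalities is triangular and can be solved by induction.

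Several ingredients have a history. Differentiating arm probabilities goes back to Kesten \cite{Kes}. The cumulant expansion and the idea of a self-consistent comparison are familiar from random matrix theory \cite{KKP,KY}. Truncated white noise representations are used in \cite{MV}, and the relation between pivotality and stratified critical points is central in \cite{BMR}. Our Gaussian arm bound adapts an argument of van den Berg and Nolin \cite{BN}, which builds on Garban's appendix to \cite{SS} and on \cite{OS}.

\medskip

The paper is organized as follows. Section \ref{sec.model} puts the two models in a common form and gives two deterministic lemmas on changes of nodal topology. Section \ref{sec.univ} contains the proof of universality. The Gaussian arm bounds are proved in Subsection \ref{sec.gauss}, the derivatives are estimated in Subsection \ref{sec.deriv}, the induction is carried out in Subsection \ref{sec.inv}, and we conclude in Subsection \ref{sec.end}.

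\section{A common lattice model}\label{sec.model}

From now on, $|\cdot|$ is the supremum norm, distances refer to it, and $B(x,r)=x+[-r,r]^2$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. We write $u\lesssim v$ for $u\le n^{o(1)}v$. All statements are for large $n$.

\subsection{A non-Gaussian noise}

Let $M=n^{1+o(1)}$ be an integer, specified below. Put $\Lambda=\{0,\dots,M-1\}^2$ and $\K=\{1,\dots,M-1\}^2$. The vectors
\[
e_k(y)=\prod_{\alpha=1,2}\sqrt{\frac{2-\one_{k^\alpha=0}}{M}}\ \cos\frac{\pi k^\alpha(y^\alpha+1/2)}{M},\qquad k,y\in\Lambda,
\]
form an orthonormal basis of $\R^\Lambda$, and $|e_k|\le 2/M$. Our noise is $\xi^0=\sum_{k\in\K}a_ke_k$. We read all functions and grids in the variable $z$ given by $x=\frac\pi M(z+(\frac12,\frac12))$. To an array $\xi$ indexed by $\Lambda$ or by $\Z^2$ we associate the field
\[
F_\xi(z)=\sum_y\xi_y\,\psi(z-y)
\]
and a jet $\jj_z(\xi)\in\R^d$. The kernel $\psi$, its range $\ell$ and the jet depend on the model.

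\paragraph{The interpolated model}
Take $M=n+1$ and $\ell=\log^2M$. Let $\psi$ be the piecewise affine function on the triangulated lattice which equals $1$ at the origin and $0$ at the other vertices. Then $F_{\xi^0}=\frac2M\bar f_n$. We set $d=1$ and $\jj_z(\xi)=F_\xi(z)$.

\paragraph{The smooth model}
As $q$ and $\varphi$ are Schwartz functions, a diagonal argument provides $M$ such that $\rho:=M/(\pi n)$ satisfies $\log n\le\rho\lesssim1$ and
\begin{equation}\label{eq.tail}
\sup_{|x|\ge\rho}|x|^{10}\big(|\varphi(x)|+|q(x)|+|\nabla q(x)|+|\nabla^2q(x)|\big)\quad\text{is negligible.}
\end{equation}
Fix a smooth $\chi:\R^2\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $\inte B(0,2)$. We set $\psi(z)=\rho^{-1}q(z/\rho)\chi(z/\rho^2)$, $\ell=2\rho^2$, $d=3$ and $\jj_z(\xi)=(F_\xi(z),\rho\nabla F_\xi(z))$. Each derivative of $\psi$ is bounded uniformly in $n$.

\medskip

Throughout, $W=(W_y)_{y\in\Z^2}$ is an array of i.i.d. standard Gaussian variables, independent of the coefficients, and $\Lambda^\circ=[\ell,M-1-\ell]^2$. Both models have the following properties.
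\begin{itemize}
\item[(P1)] $\psi\ge0$ is supported in $\inte B(0,\ell)$, where $\log^2M\le\ell\lesssim1$, and $\sum_{y\in\Z^2}\psi(\cdot-y)\ge1$.
\item[(P2)] $\jj_z(W)$ has a density which is bounded uniformly in $z$ and $n$.
\end{itemize}
Indeed, in the interpolated model the sum equals $1$ and the variance is at least $1/3$. In the smooth model, by convergence of Riemann sums, the sum is equivalent to $\rho\int q$ and the covariance of $\jj_z(W)$ tends to the Gram matrix of $(q,\partial_1q,\partial_2q)$, uniformly in $z$. These three functions are linearly independent, as their Fourier transforms show.

\begin{lem}\label{lem.approx}
In the smooth model, $\E\sup_{\Lambda^\circ}|F_{\xi^0}-\frac{2\rho}Mf_n^\varphi|$ is negligible. Moreover, $W$ and $G$ can be coupled so that $\E\sup_{B(z,M)}|F_W-G(\cdot/\rho)|$ is negligible, uniformly in $z$.
\end{lem}

\begin{proof}
By \eqref{eq.tail} and Poisson summation, uniformly in $z\in\R^2$ and $\omega\in[-\pi,\pi]^2$,
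\begin{equation}\label{eq.poisson}
\sum_{y\in\Z^2}\psi(z-y)e^{i\omega\cdot y}=\rho\,\varphi(\rho\omega)e^{i\omega\cdot z}+\text{negligible},
\end{equation}
and this may be differentiated twice in $z$. Take $\omega=\frac\pi M(\pm k^1,\pm k^2)$, for which $\varphi(\rho\omega)=\varphi(k/n)$. This identifies the terms $k\in\K$ of the two series. The other terms of $f_n^\varphi$ have $|k/n|\ge\rho$, and their sum is negligible by \eqref{eq.tail}.

For the second claim, realize $G(\cdot/\rho)$ as the convolution of $\rho^{-1}q(\cdot/\rho)$ with a white noise on $\R^2$. Let $W_y$ be the integral against this noise of the function with Fourier transform $\one_{[-\pi,\pi]^2}(\omega)e^{-i\omega\cdot y}$. These functions are orthonormal. By Plancherel's formula, \eqref{eq.tail} and \eqref{eq.poisson}, the difference $F_W-G(\cdot/\rho)$ and its derivatives of order at most two have negligible variance. The Sobolev inequality on unit squares concludes the proof.
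\end{proof}

\subsection{Stability of the nodal connections}

Let $D$ be a union of cells of a grid $\Gamma$, and let $S,T,L\subset\partial D$ be unions of edges, with $S\cap T=\emptyset$. For a continuous function $F$, let $N^\pm(D,S,T,L)$ be the number of components of $D\cap\{\pm F>0\}$ that meet $S$ and $T$ and avoid $L$. We call such a functional of $F$ a \emph{count} on $\Gamma$ with domain $D$.

Let $B\subset B'$ be distinct concentric squares. Let $H$ be either the plane, or a closed half-plane bounded by a horizontal or vertical line through their center. Put $D=H\cap(B'\setminus\inte B)$, $S=D\cap\partial B$ and $T=D\cap\partial B'$. The \emph{arm events} between $B$ and $B'$ are
\begin{itemize}
\item the \emph{bulk} events $\{N^\pm(D,S,T,\emptyset)\ge2\}$, when $H=\R^2$;
\item the \emph{boundary} events $\{N^\pm(D,S,T,\emptyset)\ge2\}$ and $\{N^\pm(D,S,T,D\cap\partial H)\ge1\}$, when $H$ is a half-plane.
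\end{itemize}
The set $D$ is the \emph{location} of the event. These events play the roles of four arms in the plane and of three arms in a half-plane.

\begin{lem}\label{lem.arms}
Suppose that $B'$ meets at most one line of $\Gamma$, and that this line passes through its center. Let $F,F'$ be continuous functions which agree outside $\inte B$ and give different values to a count on $\Gamma$ with domain $D$. Then $F$ realizes an arm event between $B$ and $B'$, located in $D$. If $B'$ meets no line, it is a bulk event.
\end{lem}

\begin{proof}
Say the count is $N^+(D,S,T,L)$, and let $O=D\cap\{F>0\}$. The set $D\cap B'$ is not empty. Either it is $B'$, and then $S,T,L$ miss $B'$; or it is a half of $B'$, and then each of $S,T,L$ either misses $B'$ or contains the median segment bounding this half.

Suppose that no arm event with location $D\cap(B'\setminus\inte B)$ occurs. Then at most one component $\mathcal C$ of $O\cap(B'\setminus\inte B)$ joins $\partial B$ to $\partial B'$, and in the second case $\mathcal C$ meets the median. Consider a path in $O$ which starts outside $B'$ and enters $\inte B$. Its starting point is joined to $\mathcal C$ in $O\setminus\inte B$. If the path ends outside $B'$, so is its endpoint. If it ends in $B'$ on one of $S,T,L$, then $\mathcal C$ meets that set. Hence the connections in $O$ among the points outside $B'$, and from these points to $S,T,L$, are the same as in $O\setminus\inte B$.

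Since $S$ and $T$ are disjoint, one of them misses $B'$, so every counted component has a point outside $B'$. The count is thus determined by $O\setminus\inte B$. The same argument applies to $F'$ and gives the same value, a contradiction.
\end{proof}

\begin{lem}\label{lem.crit}
Let $\xi',\xi''$ differ only at the site $y$, and suppose that $F_{\xi'}$ and $F_{\xi''}$ give different values to a count on $\Gamma$ with domain $D$. Then $F_\zeta(z)=0$ for some $\zeta$ on the segment $[\xi',\xi'']$ and some $z\in D\cap B(y,\ell)$ such that
\begin{itemize}
\item in the interpolated model, $z$ is a vertex of the common refinement of $\Gamma$ and the triangulation;
\item in the smooth model, $\partial_\alpha F_\zeta(z)=0$ for each $\alpha$ with $z^\alpha\notin\Gamma^\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
In the interpolated model, the field is affine on each convex face of the refinement. The count is therefore determined by the signs at the vertices in $D$, and one of these signs must change.

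In the smooth model, write $F_u$, $u\in[0,1]$, for the fields along the segment, and suppose that the conclusion fails. Near each $(z,u)\in D\times[0,1]$ there are a smooth vector field $v$, tangent to the lines of $\Gamma$, and a smooth function $g$ with
\[
\partial_uF_u+v\cdot\nabla F_u=g\,F_u .
\]
If $z\notin B(y,\ell)$, take $v=0$ and $g=0$. If $F_u(z)\neq0$, take $v=0$ and $g=\partial_uF_u/F_u$. Otherwise $\partial_\alpha F_u(z)\ne0$ for some $\alpha$ with $z^\alpha\notin\Gamma^\alpha$. We then take $g=0$ and let $v$ have the single non-zero component $v^\alpha=-\partial_uF_u/\partial_\alpha F_u$, on a neighborhood where the coordinate $\alpha$ stays out of $\Gamma^\alpha$.

A partition of unity gives a compactly supported $v$, tangent to the lines, for which such an identity holds on $D\times[0,1]$. Its flow preserves each cell and each edge, and the sign of $F_u$ is constant along its trajectories in $D$. Hence the count does not depend on $u$, a contradiction.
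\end{proof}

\section{Macroscopic universality}\label{sec.univ}

Let $I$ be a large fixed integer, to be chosen in Subsection \ref{sec.inv}, and let
\[
\lambda=M^{1/(I+1)}.
\]
A grid has \emph{level} $m\in\{1,\dots,I\}$ if its parallel lines are at least $\lambda^m$ apart and the sides of its box are at most $\lambda^{m+1}$. An arm event has \emph{level} $m\in\{1,\dots,I-1\}$ if its squares have radii $\lambda^m$ and $\lambda^{m+1}/2$. It is then determined by a count on a grid of level $m$ with five lines in each direction. We say that $\xi$ realizes an event if $F_\xi$ does.

\subsection{The Gaussian case}\label{sec.gauss}

The aim of this subsection is the following bound. It is essential that $b>1/2$ and that $b$ does not depend on $I$.

\begin{prop}\label{prop.gauss}
There is an absolute constant $b\in(1/2,1)$ such that $W$ realizes a given arm event of any level with probability at most $\lambda^{-2b}$ if it is a bulk event, and at most $\lambda^{-b}$ if it is a boundary event.
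\end{prop}

We start from the box-crossing property.

\begin{lem}\label{lem.rsw}
An axis-parallel rectangle with sides in $[\ell,M]$ is crossed in a prescribed direction by $\{F_W>0\}$ with a probability bounded below in terms of its aspect ratio only. There are absolute constants $C$ and $\beta\in(0,1)$ such that, for $\ell\le s\le r\le M/2$,
\begin{equation}\label{eq.onearm}
\PP\big(\text{a path in }\{F_W>0\}\text{ joins }B(z,s)\text{ to }\partial B(z,r)\big)\le C(s/r)^\beta .
\end{equation}
The same holds for $\{F_W<0\}$.
\end{lem}

\begin{proof}
In the interpolated model, the first claim is the classical Russo--Seymour--Welsh theorem, see \cite{BR}. For the field $G$ it is also known \cite{MV}, and the uniformity in $q$ follows from \cite[Theorem 1]{KST}. That theorem applies to any positively associated bond percolation with the symmetries of $\Z^2$. It bounds the probability of a long crossing from below by a homeomorphism of $[0,1]$, depending only on the aspect ratio, evaluated at the probability of a short crossing. Now $G$ is positively associated \cite{Pitt}, and crosses squares with probability $1/2$ by duality. It suffices to apply the theorem to the edges of $2^{-j}\Z^2$ on which $G>0$ and to let $j\to\infty$.

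By Lemma \ref{lem.approx} and (P1), the bound passes from $G(\cdot/\rho)$ to $F_{W+M^{-10}}$. It then passes to $F_W$, because shifting $O(M^2)$ Gaussian variables by $M^{-10}$ changes their law by $O(M^{-9})$ in total variation.

By the Harris inequality, $\{F_W<0\}$ contains a circuit in $B(z,4u)\setminus B(z,2u)$ around the inner square with probability bounded below. For $u=s,10s,100s,\dots$ these events are independent, which gives \eqref{eq.onearm}. The last claim follows from the symmetry $W\mapsto-W$.
\end{proof}

\begin{lem}\label{lem.number}
Fix $\kappa>0$. Let $\lambda\le r\le M/2$ and $D_0=B(z,r)\cap H$, where $H$ is the plane or a half-plane bounded by an axis-parallel line through $z$. The probability that at least $M^\kappa$ components of $D_0\cap\{F_W>0\}$ join $B(z,r/2)$ to $\partial B(z,r)$ is negligible.
\end{lem}

\begin{proof}
Put $\kappa'=\kappa/4$. We first check that, outside a negligible event, $\{F_W>0\}$ has at most $M^{2\kappa'}$ components on each edge of $\Z^2$ meeting $D_0$. This is clear in the interpolated model. In the smooth one, cut the edges into pieces of length about $M^{-\kappa'}$ and fix an integer $j$. Outside a negligible event, all relevant $|W_y|$ are at most $\ell$, so the $j$-th derivatives of $F_W$ are $\lesssim1$. If a piece then contains $j$ zeros, Rolle's theorem gives $|F_W|\lesssim M^{-j\kappa'}$ at its endpoints. By (P2) and a union bound, this occurs for some piece with probability $\lesssim M^{2+\kappa'-j\kappa'}$. Since $j$ is arbitrary, the claim follows.

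If there are $M^\kappa$ components as in the statement, at least a quarter of them cross, the short way, the same one of the four $2r\times r/2$ rectangles covering $B(z,r)\setminus\inte B(z,r/2)$. Choose a simple crossing $\gamma_i$ in each of these components, and number the crossings in their natural order. Suppose that $\gamma_i$ and $\gamma_{i'}$ are within distance $2\ell$. A shortest segment joining them meets all the intermediate crossings. All these crossings therefore meet the boundary of a lattice square of side at most $2\ell+2$. They lie in distinct components and $D_0$ is convex, so $|i-i'|\le C\ell M^{2\kappa'}<M^{3\kappa'}$.

We thus find $M^{\kappa'}/8$ crossings at mutual distances greater than $2\ell$. They are witnessed by disjoint sets of variables $W_y$. By Lemma \ref{lem.rsw} for $\{F_W<0\}$, a crossing exists with probability at most $1-c'$, for some $c'>0$. The van den Berg--Kesten--Reimer inequality bounds the probability of a disjoint occurrence by the product of the probabilities, also for real-valued independent variables \cite{AGH}. It gives the bound $4(1-c')^{M^{\kappa'}/8}$.
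\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.gauss}]
By symmetry, consider an arm event $E$ with sign $+$. Let $z$ be its center, $s$ its inner radius, $2r=\lambda s/2$ its outer radius, and $H$ its plane or half-plane. Let $L_0=\partial H$ if $E$ asks for a component avoiding $\partial H$, and $L_0=\emptyset$ otherwise. Let $\mathcal V$ be the set of points of $z+\lceil20s\rceil\Z^2$ in $B(z,r/8)$, where in the boundary case we keep only the points on $\partial H$. Then $\#\mathcal V$ is of order $\lambda^{\iota}$, with $\iota=2$ in the bulk case and $\iota=1$ in the boundary case. The translate $E_v$ of $E$ centered at $v\in\mathcal V$ has the same probability as $E$.

\smallskip
\noindent\emph{A locally monotone count.}
Put $D_0=B(z,r)\cap H$. For a set $O$, let $Z(O)$ be the number of path components of $O\cap D_0$ which meet $B(z,r/2)$ and $\partial B(z,r)$ and avoid $L_0$. If $O\subset O'$ agree outside $B(z,r/4)$, every component counted for $O'$ contains one counted for $O$. Hence $Z(O')\le Z(O)$.

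Now take $O=\{F_W>0\}$, $O_v^-=O\setminus\inte B(v,s)$ and $O_v^+=O\cup B(v,s)$. On $E_v$, passing from $O_v^-$ to $O_v^+$ either merges two counted components or attaches one to $L_0$. With $K=\lceil\lambda^{\beta/4}\rceil$ and $Z_K=\min(Z,K)$, it follows that
\begin{equation}\label{eq.drop}
\E\big[Z_K(O_v^-)-Z_K(O_v^+)\big]\ge\PP(E)-\PP(Z(O)\ge K).
\end{equation}

\noindent\emph{Circuits.}
Let $C_v^\pm$ be the event that $\{\pm F_W>0\}$ contains a circuit in $B(v,4s)\setminus B(v,2s)$ around the inner square. The two events have the same probability $\pi_0$, which is bounded below. They depend only on the \emph{block} of $v$, namely the variables $W_y$ with $y\in B(v,5s)$.

On $C_v^-$, no component from $\partial B(z,r)$ reaches $B(v,2s)$, so $Z(O)=Z(O_v^-)$. On $C_v^+$, at most one does, and in the boundary case it meets $\partial H$; so $Z(O)=Z(O_v^+)$. Given the variables outside the block, $Z_K(O_v^\pm)$ are non-increasing functions of the block, because $\psi\ge0$. The event $C_v^+$ is increasing and $C_v^-$ is decreasing. Set $X_v=\one_{C_v^-}-\one_{C_v^+}$. The Harris inequality within the block gives
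\begin{equation}\label{eq.harris}
\E[Z_K(O)X_v]\ge\pi_0\,\E\big[Z_K(O_v^-)-Z_K(O_v^+)\big].
\end{equation}

\noindent\emph{Exploration.}
Reveal all the variables outside the blocks. At any stage, $F_W$ is known outside the squares $B(v,6s)$ of the unrevealed blocks. As long as a path in $O\cap D_0$ avoiding these squares joins $\partial B(z,r)$ to $B(v,7s)$ for some unrevealed $v$, reveal the block of the first such $v$. When this procedure stops, all the components meeting $\partial B(z,r)$ are known, hence so is $Z(O)$.

Let $U_v$ be the indicator that the block of $v$ is revealed. By \eqref{eq.onearm}, $\E U_v\le C\lambda^{-\beta}$. The variable $Z_K(O)(1-U_v)$ does not depend on the block of $v$, so it is orthogonal to the centered variable $X_v$. The variables $X_vU_v$ are pairwise orthogonal, as one sees by integrating over the block which is revealed second. By the Cauchy--Schwarz inequality,
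\[
\sum_{v}\E[Z_K(O)X_v]=\E\Big[Z_K(O)\sum_vX_vU_v\Big]\le CK\big(\lambda^{-\beta}\,\#\mathcal V\big)^{1/2}.
\]
With \eqref{eq.drop}, \eqref{eq.harris} and Lemma \ref{lem.number}, this yields $\PP(E)\le C\lambda^{-\iota/2-\beta/4}$. We may take $b=1/2+\beta/10$.
\end{proof}

\subsection{Derivative control}\label{sec.deriv}

We fix the parameters
\[
\eta=2b-1,\qquad\gamma=\frac\eta4,\qquad\theta=\frac\gamma2,\qquad J=\Big\lceil\frac6\gamma\Big\rceil,\qquad\sigma=M^{\gamma-1},\qquad\delta=M^{2\gamma-1}.
\]
From now on, \emph{the exponent $C$ in $\lambda^C$ depends only on $J$}, although it may change from line to line. Factors $n^{o(1)}$, and constants depending on $I$, on $q$ or on the number of events under consideration, are absorbed in a single factor $\lambda$ by taking $n$ large.

The \emph{weight} of an arm event is $\lambda^{-2b}$ in the bulk case and $\lambda^{-b}$ in the boundary case. A \emph{point event} is an event $\{|\jj_z(\xi)-u|\le\sigma\}$ with $u\in\R^d$. It has level $0$, location $\{z\}$ and weight $\sigma^d$. A \emph{family} $\F$ is a finite set of arm events and point events, of levels $0,\dots,I-1$, whose locations lie in $\Lambda^\circ$ and are more than $2\ell$ apart. It is realized when all its events are, and its weight $w(\F)$ is the product of their weights. The events of a family depend on disjoint sets of sites. Hence, by Proposition \ref{prop.gauss} and (P2),
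\begin{equation}\label{eq.base}
\PP(W\text{ realizes }\F)\le C_0^{\#\F}\,w(\F),
\end{equation}
where $C_0$ does not depend on $n$. We shall extend this bound to the non-Gaussian noise.

\subsubsection{Geometric considerations}

For a grid $\Gamma$ and a tuple of sites $Y=(y_1,\dots,y_j)$, not necessarily distinct, set
\[
d_p^\alpha=1+\min\Big(\dist(y_p^\alpha,\Gamma^\alpha),\ \min_{p'<p}|y_p-y_{p'}|\Big),\qquad
V_\Gamma(Y)=\prod_{p=1}^j\big(d_p^1d_p^2\big)^{-b}.
\]
The next lemma is deterministic. It says that $V_\Gamma(Y)$ bounds the cost of the arms needed for all the sites of $Y$ to be pivotal.

\begin{lem}\label{lem.cover}
Let $\Gamma$ be a grid of level $i$, let $\Omega\subset\Lambda^\circ$ be a union of its cells, and let $\tau\in[\sigma,1]$. Let $Y\in\Lambda^j$ with $j\le J$, and let $P\subset\{1,\dots,j\}$ be such that the sites $y_p$, $p\in P$, are more than $10\ell$ apart.

Call $\xi$ pivotal if $|\xi|\le\ell$ and, for each $p\le j$, there are $\xi',\xi''$ within distance $2\ell\tau$ of $\xi$ which agree with $\xi$ outside $Y$, differ from each other only at $y_p$, and give different values to some count on $\Gamma$ with domain in $\Omega$.

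There is a finite list of families, each made of at most $JI$ events of level less than $i$ located in $\Omega$, such that every pivotal $\xi$ realizes one of them, and whose weights add up to at most
\[
\lambda^C\,V_\Gamma(Y)\,\tau^{\#P}.
\]
\end{lem}

\begin{proof}
We may assume that each $y_p$ is within distance $\ell$ of $\Omega$, since otherwise no $\xi$ is pivotal.

\smallskip
\noindent\emph{Arm events.}
Call $m\in\{1,\dots,i-2\}$ \emph{good} if none of the numbers $|y_p-y_{p'}|$ and $\dist(y_p^\alpha,\Gamma^\alpha)$ belongs to $[\lambda^{m-1},\lambda^{m+2}]$. At most $12J^2$ levels are not good. At a good level, being at distance less than $\lambda^{m-1}$ is an equivalence relation on $Y$. Let $y$ be the first site of a class, and call the coordinate $\alpha$ \emph{free} if $\dist(y^\alpha,\Gamma^\alpha)>\lambda^{m+2}$.

Suppose that $y$ has at least one free coordinate. Define $z$ by moving the non-free coordinate of $y$, if there is one, to the nearest point of the corresponding $\Gamma^\alpha$. Lemma \ref{lem.arms} applies to $B=B(z,\lambda^m)$, $B'=B(z,\lambda^{m+1}/2)$ and the pair $\xi',\xi''$ associated with $y$. It provides an arm event of level $m$, located in $\Omega$, whose weight is at most $\lambda^{-b}$ to the power of the number of free coordinates. The annulus is at distance at least $\lambda^m-2\lambda^{m-1}>\ell$ from $Y$, so $\xi$ itself realizes this event.

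We do this for all good levels and all classes. Annuli of the same level belong to classes more than $\lambda^{m+2}$ apart. An annulus of level $m$ stays within distance $\lambda^{m+1}/2+\lambda^{m-1}$ of $Y$, while those of higher level are at distance at least $\lambda^{m+1}-2\lambda^m$ from $Y$. So the events form a family, and the number of possibilities for this family is bounded in terms of $I$ and $J$.

If $m$ is good and $d_p^\alpha-1>\lambda^{m+2}$, then $y_p$ is the first site of its class and $\alpha$ is free. As $d_p^\alpha\le\lambda^{i+2}$, this happens for at least $\log_\lambda d_p^\alpha-5-12J^2$ levels. The weight of the family is therefore at most $\lambda^CV_\Gamma(Y)$.

\smallskip
\noindent\emph{Point events.}
Fix $p\in P$, and take $z$ and $\zeta$ from Lemma \ref{lem.crit}. The arrays $\zeta$ and $\xi$ differ at no more than $J$ sites, and by at most $2\ell\tau$.

In the interpolated model, there are $\lesssim1$ possibilities for $z$, and $|F_\xi(z)|\lesssim\tau$. This is covered by $\lesssim\tau/\sigma$ point events, of total weight $\lesssim\tau$.

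In the smooth model, let $\Sigma\subset\Omega$ be the cell, edge or vertex of $\Gamma$ whose relative interior contains $z$, and let $\kappa$ be its dimension. There are boundedly many possibilities for $\Sigma$. Fix a $\tau$-net of $\Sigma\cap B(y_p,\ell)$ with $\lesssim\tau^{-\kappa}$ points. Since $|\xi|\le\ell$, the $C^2$ norm of $F_\xi$ is $\lesssim1$. At the net point closest to $z$, the value of $F_\xi$ and its $\kappa$ derivatives along $\Sigma$ are thus $\lesssim\tau$, and the remaining components of the jet are $\lesssim1$. This is covered by $\lesssim\tau^{-\kappa}\cdot\tau^{1+\kappa}\sigma^{-3}$ point events, again of total weight $\lesssim\tau$.

In both models these events are located in $\Omega\cap B(y_p,\ell)$. They are more than $2\ell$ away from the annuli and from the events attached to the other indices of $P$. Adding one of them for each $p\in P$ gives the required list.
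\end{proof}

\subsubsection{Gaussian integration by parts}

An \emph{admissible noise} is a random array on $\Lambda$ of the form
\begin{equation}\label{eq.adm}
\xi=X+\sqrt t\,W,\qquad X=\sqrt{1-t}\,\sum_{k\in\K}a_ke_k+h .
\end{equation}
Here $t\in[\sigma^2,1]$, the array $h$ is deterministic with $|h|\le\delta$, and, until the end of Subsection \ref{sec.inv}, the $a_k$ are arbitrary i.i.d. variables with mean $0$, variance $1$ and $|a_k|\le M^\theta$. We also allow one of the $a_k$ to be \emph{frozen}, that is, replaced by a constant in $[-M^\theta,M^\theta]$. By Bernstein's inequality, $\PP(|\xi|>\ell)$ is negligible, uniformly over admissible noises.

The \emph{type} of a family is $\nn=(n_{I-1},\dots,n_1,n_0)$, where $n_m$ is its number of events of level $m$. Types are well ordered by the lexicographic order. Define
\[
Q(\nn)=\sup\frac{\PP(\xi\text{ realizes }\F)}{w(\F)},
\]
the supremum being over all admissible noises and all families of type $\nn$. For each $n$ this number is finite, since $w(\F)\ge M^{-3\#\F}$.

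We now fix an indicator function $\Phi$ on $\R^\Lambda$ of one of the following two kinds, with associated data $w$, $\Gamma$ and $Q^*$.
\begin{itemize}
\item[(A)] $\Phi$ indicates that a non-empty family $\F$ of a fixed type $\nn$ is realized. Then $w=w(\F)$, and $\Gamma$ consists of the grids of its arm events and of the axis-parallel lines through its point events. $Q^*$ is the maximum of $Q(\nn')$ over the types $\nn'\le\nn$ having at most $\#\F+J^2I$ events.
\item[(B)] $\Phi$ is a function of $\cc_\Gamma(F_\xi)$, for a grid $\Gamma$ of level $I$ with box in $\Lambda^\circ$. Then $w=1$, and $Q^*$ is the maximum of $Q(\nn')$ over the types having at most $JI$ events.
\end{itemize}
In both cases $Q^*\ge1$, because of the empty family, and $\#\Gamma^\alpha\le2\lambda$. Given $Y\in\Lambda^j$, call the index $p$ \emph{crowded} if $y_p$ is within distance $10\ell$ of some $y_{p'}$ with $p'<p$, or, in case (A), of a point event of $\F$. Let $\nu(Y)$ be the number of crowded indices. Finally, put $\Psi_t(x)=\E\,\Phi(x+\sqrt t\,W)$ and $\partial_Y=\partial_{y_1}\cdots\partial_{y_j}$.

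\begin{lem}\label{lem.deriv}
For every admissible noise \eqref{eq.adm} and every $Y\in\Lambda^j$ with $1\le j\le J$,
\[
\E\,|\partial_Y\Psi_t(X)|\le\lambda^C\,Q^*w\;V_\Gamma(Y)\;t^{-\nu(Y)/2}.
\]
\end{lem}

\begin{proof}
The right-hand side is at least a fixed negative power of $M$, and $t\ge M^{-2}$, so negligible events may be ignored. Let $W'$ be an independent copy of $W$. Let $\Delta_y$ be the operator which subtracts from a function its value when $W_y$ is replaced by $W'_y$, and let $\Delta$ be the product of the $\Delta_y$ over the distinct sites $y$ of $Y$. If $m_y\ge1$ is the multiplicity of $y$ and $H_m$ is the $m$-th Hermite polynomial, then
\[
\partial_Y\Psi_t(X)=t^{-j/2}\,\E\Big[\Phi(\xi)\prod_yH_{m_y}(W_y)\,\Big|\,X\Big]
=t^{-j/2}\,\E\Big[\Delta\Phi(\xi)\prod_yH_{m_y}(W_y)\,\Big|\,X\Big],
\]
because the $H_{m_y}(W_y)$ are centered. If $\Delta\Phi\neq0$, then $\Phi=1$ at one of the at most $2^j$ arrays involved. Exchanging $W_y$ and $W'_y$ preserves the joint law and $|\Delta\Phi|$. Up to a negligible error, we thus have
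\[
\E\,|\partial_Y\Psi_t(X)|\lesssim t^{-j/2}\,\PP(\mathcal E),\qquad
\mathcal E=\big\{\Phi(\xi)=1,\ \Delta\Phi(\xi)\ne0,\ |\xi|,|W|,|W'|\le\ell\text{ on }\Lambda\big\}.
\]

Consider case (A). Each $y_p$ is within distance $\ell$ of the location of a unique event $E\in\F$, as otherwise $\Delta\Phi=0$. Let $Y_E$ be the subtuple of the sites attached to $E$, and say that $E$ is \emph{hit} if $Y_E$ is not empty. Then $\Delta\Phi$ is the product over $E$ of the mixed differences of $\one_E$ at the sites of $Y_E$. If such a mixed difference is non-zero, then for each site of $Y_E$ the simple difference at this site is non-zero, for some choice between $W$ and $W'$ at the other sites of $Y_E$.

On $\mathcal E$, the array $\xi$ is therefore pivotal in the sense of Lemma \ref{lem.cover} for each hit arm event $E$. Here we use the grid $\Gamma_E$ and the location of $E$, the tuple $Y_E$, and $\tau=\sqrt t$. We take for $P$ the indices of $Y_E$ which are not crowded. Indices attached to point events are crowded, so these sets $P$ have $j-\nu(Y)$ elements in total.

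Now remove each hit arm event from $\F$, and put in its place a family from the corresponding list. Keep all the other events, including all the point events; they are realized because $\Phi(\xi)=1$. The result $\F'$ is a family, since the new events are located inside the locations of the removed ones. It has at most $\#\F+J^2I$ events. Its type is at most $\nn$, since an event is only ever replaced by events of lower level. The removals increase the weight by a factor at most $\lambda^{2J}$, and $\prod_EV_{\Gamma_E}(Y_E)\le V_\Gamma(Y)\lambda^C$, the product being over the hit arm events. Indeed, each $d_p^\alpha$ only decreases when lines and sites are added, and $d_p^\alpha\le1+\ell$ for an index attached to a point event. Hence
\[
\PP(\mathcal E)\le Q^*\sum_{\F'}w(\F')\le\lambda^C\,Q^*w\,V_\Gamma(Y)\,t^{(j-\nu(Y))/2}.
\]
In case (B), a single application of Lemma \ref{lem.cover}, with $\Omega$ the box of $\Gamma$, gives the same bound.
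\end{proof}

\subsubsection{Summation over the sites}

This is where the trigonometric structure is used. Set
\[
R_j(Y)=\sum_{k\in\K}\prod_{p=1}^je_k(y_p)\quad(j\ge3),\qquad
R_2(Y)=\sum_{k\in\Lambda\setminus\K}e_k(y_1)e_k(y_2).
\]
The kernel $R_2$ accounts for the absence of the frequencies with $k^1k^2=0$.

\begin{lem}\label{lem.sums}
For $j\le J$, with $Y$ running over $\Lambda^j$,
\begin{align}
\sum_{\nu(Y)=\nu}V_\Gamma(Y)&\le\lambda^CM^{(1-\eta)(j-\nu)},\label{eq.S1}\\
\sum_Y|R_j(Y)|\,V_\Gamma(Y)&\le\lambda^CM^{-\eta(j-2)}\qquad\text{if }j\ge3,\label{eq.S2}\\
\sum_Y|R_2(Y)|\,V_\Gamma(Y)&\le\lambda^CM^{-\eta}\qquad\qquad\text{if }j=2.\label{eq.S3}
\end{align}
\end{lem}

\begin{proof}
Write $\langle u\rangle_A=1+\dist(u,A)$. Since $1/2<b<1$, for $\#A\le3\lambda$ we have
\begin{equation}\label{eq.elem}
\sum_{0\le u<M}\langle u\rangle_A^{-b}\le\lambda^2M^{1-b},\qquad\sum_{u\in\Z}\langle u\rangle_A^{-2b}\le\lambda^2 .
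\end{equation}
Moreover $d_p^\alpha\ge\langle y_p^\alpha\rangle_A$ for $A=\Gamma^\alpha\cup\{y_{p'}^\alpha:p'<p\}$.

For \eqref{eq.S1}, prescribe the crowded indices and sum over $y_j,y_{j-1},\dots$ in turn. A crowded site has $\lesssim1$ possible positions. Any other site contributes at most $\lambda^4M^{2-2b}=\lambda^4M^{1-\eta}$.

For \eqref{eq.S2}, linearize the products of cosines and sum the geometric series. With $\|m\|=\dist(m,2M\Z)$, this gives
\[
|R_j(Y)|\lesssim M^{2-j}\prod_{\alpha=1,2}\ \sum_{\epsilon\in\{\pm1\}^j}\Big(1+\Big\|\sum_p\epsilon_py_p^\alpha\Big\|\Big)^{-1}.
\]
Also $V_\Gamma(Y)\le\prod_\alpha V^\alpha(y_1^\alpha,\dots,y_j^\alpha)$, where $V^\alpha(u)=\prod_p\langle u_p\rangle^{-b}_{\Gamma^\alpha\cup\{u_1,\dots,u_{p-1}\}}$. The sum thus factorizes over the two coordinates. As $\sum_{|m|\le jM}(1+\|m\|)^{-1}\lesssim1$, it suffices to prove that, for all $\alpha$, $\epsilon$ and $m$,
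\begin{equation}\label{eq.onedim}
\sum_{\substack{0\le u_1,\dots,u_j<M\\ \sum_p\epsilon_pu_p=m}}V^\alpha(u)\le\lambda^CM^{(1-b)(j-2)}.
\end{equation}
Indeed, $M^{2-j}M^{2(1-b)(j-2)}=M^{-\eta(j-2)}$.

With $r=1+|u-v|$, the inequality $\langle v\rangle_A\le\langle u\rangle_A+r$ implies
\[
\langle v\rangle_A\min(\langle u\rangle_A,r)\le2\,\langle u\rangle_A\min(\langle v\rangle_A,r).
\]
So exchanging two consecutive variables changes $V^\alpha$ by a factor at most $2$, and we may reorder the variables. Since $j\ge3$, \emph{two of the signs are equal}, and we may assume $\epsilon_{j-1}=\epsilon_j$. Fix $u_1,\dots,u_{j-2}$ and let $A=\Gamma^\alpha\cup\{u_1,\dots,u_{j-2}\}$. The constraint becomes $u_{j-1}+u_j=m'$, so that $|u_j-u_{j-1}|=2|u_j-m'/2|$. The last two variables contribute at most
\[
\sum_{u\in\Z}\langle m'-u\rangle_A^{-b}\,\langle u\rangle_{A\cup\{m'/2\}}^{-b}\le\lambda^2,
\]
by Cauchy--Schwarz and \eqref{eq.elem}. Each other variable contributes at most $\lambda^2M^{1-b}$, which proves \eqref{eq.onedim}.

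For \eqref{eq.S3}, orthogonality gives $R_2(Y)=M^{-1}(\one_{y_1^1=y_2^1}+\one_{y_1^2=y_2^2})-M^{-2}$. The last term contributes at most $\lambda^CM^{-2\eta}$, by \eqref{eq.S1}. By symmetry, it remains to consider $y_1=(u,v)$ and $y_2=(u,v')$, for which
\[
V_\Gamma(Y)\le\langle u\rangle_{\Gamma^1}^{-b}\,\langle v\rangle_{\Gamma^2}^{-b}\,
\Big(\langle u\rangle_{\Gamma^1}^{-b}+\langle v'\rangle_{\{v\}}^{-b}\Big)\,\langle v'\rangle_{\Gamma^2\cup\{v\}}^{-b}.
\]
In each of the two terms, one of the variables $u,v'$ carries the exponent $2b$. By \eqref{eq.elem}, the sum over $u,v,v'$ is at most $\lambda^CM^{2-2b}=\lambda^CM^{1-\eta}$, as required.
\end{proof}

\subsection{An invariance principle}\label{sec.inv}

\begin{prop}\label{prop.compare}
In both cases {\rm(A)} and {\rm(B)}, every admissible noise satisfies
\[
\big|\E\,\Phi(\xi)-\E\,\Phi(W)\big|\le\lambda^CM^{-\gamma/2}\,Q^*w .
\]
\end{prop}

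\begin{proof}
Let $\nabla_v=\sum_yv_y\partial_y$ be the derivative along $v\in\R^\Lambda$. Lemma \ref{lem.deriv} and \eqref{eq.S1} give, for $1\le j\le J$,
\begin{equation}\label{eq.direction}
\E\,|\nabla_v^j\Psi_t(X)|\le\lambda^CQ^*w\;|v|^j\big(t^{-1/2}+M^{1-\eta}\big)^j.
\end{equation}
In particular, since $|e_k|\le2/M$ and $t^{-1/2}\le M^{1-\gamma}$,
\begin{equation}\label{eq.mode}
\E\,|\nabla_{e_k}^j\Psi_t(X)|\le\lambda^CQ^*w\;M^{-\gamma j}.
\end{equation}

\noindent\emph{Removing the frozen coefficient.}
By \eqref{eq.mode} with $j=1$, changing the value of a frozen coefficient within $[-M^\theta,M^\theta]$ changes $\E\,\Phi(\xi)$ by at most $\lambda^CQ^*wM^{\theta-\gamma}$. Averaging over the new value, we may assume that no coefficient is frozen.

\smallskip
\noindent\emph{Letting $t$ increase to $1$.}
Let $\kappa_j$ be the cumulants of $a_k$. We have $\kappa_1=0$, $\kappa_2=1$ and $|\kappa_j|\le C_jM^{\theta(j-2)}$. For a smooth function $g$,
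\[
\E[a_kg(a_k)]=\sum_{j=2}^{J-1}\frac{\kappa_j}{(j-1)!}\,\E\,g^{(j-1)}(a_k)+O\Big(M^{\theta J}\sup_{|u|\le M^\theta}|g^{(J-1)}(u)|\Big).
\]
This is the usual cumulant expansion: it is exact for polynomials of degree at most $J-2$, and Taylor's formula gives the general case. For $t<1$, the heat equation yields
\[
\frac d{dt}\E\,\Psi_t(X)=\frac12\sum_{k\in\Lambda}\E\,\nabla_{e_k}^2\Psi_t(X)-\frac1{2\sqrt{1-t}}\sum_{k\in\K}\E\big[a_k\nabla_{e_k}\Psi_t(X)\big].
\]
Apply the expansion to the function $g(u)$ defined as the expectation of $\nabla_{e_k}\Psi_t(X)$ with $a_k$ frozen at $u$. Each derivative of $g$ brings a factor $\sqrt{1-t}$, and the second order terms with $k\in\K$ cancel. The remainder involves admissible noises with one frozen coefficient, so \eqref{eq.mode} applies to it. We obtain
\[
\Big|\frac d{dt}\E\,\Psi_t(X)\Big|\lesssim\sum_{j=2}^{J-1}M^{\theta(j-2)}\sum_{Y\in\Lambda^j}|R_j(Y)|\;\E\,|\partial_Y\Psi_t(X)|+\lambda^CQ^*w\,M^{2+(\theta-\gamma)J}.
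\]
The last power of $M$ is at most $M^{-1}$, by the choice of $J$. In the other terms we use Lemma \ref{lem.deriv} and integrate over $t\in[\sigma^2,1]$. We list their contributions, omitting the factor $\lambda^CQ^*w$.
\begin{itemize}
\item If $\nu(Y)\le2$, then $\int t^{-\nu(Y)/2}dt\lesssim1$. By \eqref{eq.S3} and \eqref{eq.S2}, these tuples contribute at most $M^{-\eta}$ for $j=2$, and $M^{(\theta-\eta)(j-2)}$ for $j\ge3$.
\item If $\nu(Y)=\nu\ge3$, then $\int t^{-\nu/2}dt\le2\sigma^{2-\nu}$. We use $|R_j|\le2^jM^{2-j}$ and \eqref{eq.S1}. These tuples contribute at most
\[
M^{\theta(j-2)}M^{2-j}\sigma^{2-\nu}M^{(1-\eta)(j-\nu)}=M^{\theta(j-2)-\gamma(\nu-2)-\eta(j-\nu)}\le M^{(\theta-\gamma)(j-2)}.
\]
\end{itemize}
Each of these quantities is at most $M^{-\gamma/2}$.

\smallskip
\noindent\emph{Removing the shift.}
At $t=1$ the noise is $W+h$. By \eqref{eq.direction} along the segment from $0$ to $h$,
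\[
|\E\,\Phi(W+h)-\E\,\Phi(W)|\le\lambda^CQ^*w\,\delta M^{1-\eta}=\lambda^CQ^*w\,M^{-2\gamma}.\qedhere
\]
\end{proof}

The exponents $C$ met so far do not depend on $I$. We now fix $I$, an absolute constant, so large that $\lambda^C\le M^{\gamma/4}$ for all of them. Below, $\xi\pm\delta$ denotes the array obtained by adding $\pm\delta$ at every site.

\begin{prop}\label{prop.inv}
For every type $\nn$, the quantity $Q(\nn)$ stays bounded as $n\to\infty$. Consequently, for every grid $\Gamma$ of level $I$ with box in $\Lambda^\circ$ and every admissible noise with $h=0$,
\begin{align}
d_{TV}\big(\cc_\Gamma(F_\xi),\cc_\Gamma(F_W)\big)&\le M^{-\gamma/5},\label{eq.tv}\\
\PP\big(\cc_\Gamma(F_{\xi-\delta})\neq\cc_\Gamma(F_{\xi+\delta})\big)&\le M^{-\gamma}.\label{eq.stab}
\end{align}
\end{prop}

\begin{proof}
We argue by induction along the lexicographic order. For the empty family, $Q=1$. Let $\nn$ be a type with $N\ge1$ events, and assume the claim for all smaller types. Only finitely many types enter the definition of $Q^*$, and none exceeds $\nn$. Hence $Q^*\le Q(\nn)+O(1)$. By \eqref{eq.base} and case (A) of Proposition \ref{prop.compare},
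\[
Q(\nn)\le C_0^N+M^{-\gamma/4}\big(Q(\nn)+O(1)\big).
\]
As $Q(\nn)$ is finite, it is bounded. In case (B) we now know that $Q^*=O(1)$. Proposition \ref{prop.compare}, which is uniform in $\Phi$, then gives \eqref{eq.tv}.

For \eqref{eq.stab}, pass from $\xi-\delta$ to $\xi+\delta$ one site at a time. All the intermediate arrays are admissible. Suppose that the step at the site $y$ changes the crossing vector. Outside a negligible event, the current array is then pivotal in the sense of Lemma \ref{lem.cover}, with $Y=(y)$, $P=\{1\}$ and $\tau=\delta$. By the first claim, this has probability $O(\lambda^CV_\Gamma(y)\delta)$. By \eqref{eq.S1}, the sum over $y$ is $O(M^{\gamma/2}\delta M^{1-\eta})=O(M^{-3\gamma/2})$.
\end{proof}

\subsection{End of the proof}\label{sec.end}

It remains to remove the bound on the coefficients and the small Gaussian component of the noise. Set $p_0=1+5/\theta$ and fix $0<c<\min(\gamma/5,1/(I+1))$.

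\begin{thm}\label{thm.final}
Assume $\E|a_k|^{p_0}<\infty$. Let $f=\frac{2\rho}Mf_n^\varphi$ in the smooth model and $f=\frac2M\bar f_n$ in the interpolated model. Uniformly over the grids $\Gamma$ of level $I$ with box in $\Lambda^\circ$,
\[
d_{TV}\big(\cc_\Gamma(f),\cc_\Gamma(F_W)\big)=O(M^{-\gamma/5}).
\]
In the smooth model, the same bound holds with $G(\cdot/\rho)$ in place of $f$.
\end{thm}

\begin{proof}
Let $a_k'=a_k\one_{|a_k|\le M^\theta/4}$, with mean $\mu$ and standard deviation $s$. By Markov's inequality, $a'_k=a_k$ for all $k\in\K$ with probability $1-O(M^{-3})$. Also $\mu=O(M^{-5})$ and $s\to1$. The variables $\tilde a_k=(a_k'-\mu)/s$ are standardized and bounded by $M^\theta$. Let $\tilde\xi=\sum_{k\in\K}\tilde a_ke_k$. We have $|\mu\sum_ke_k|=O(M^{-4})$. Using Lemma \ref{lem.approx} in the smooth model, we get, with probability $1-O(M^{-3})$,
\[
\sup_{\Lambda^\circ}|f/s-F_{\tilde\xi}|\le M^{-2}.
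\]
The noise $\xi=\sqrt{1-\sigma^2}\,\tilde\xi+\sigma W$ is admissible, and $\sigma|W|\le\sigma\ell\le\delta/2$ on $\Lambda$ outside a negligible event. By (P1), with probability $1-O(M^{-3})$,
\[
F_{\xi-\delta}\ \le\ \frac{\sqrt{1-\sigma^2}}s\,f\ \le\ F_{\xi+\delta}\qquad\text{on }\Lambda^\circ .
\]
The field $F_\xi$ lies between the same bounds. Each entry of the crossing vector is monotone in the function, and is unchanged when the function is multiplied by a positive constant. By \eqref{eq.stab}, we thus have $\cc_\Gamma(f)=\cc_\Gamma(F_\xi)$ with probability $1-O(M^{-\gamma})$, and \eqref{eq.tv} proves the first claim.

In the coupling of Lemma \ref{lem.approx}, $F_{W-\delta}\le G(\cdot/\rho)\le F_{W+\delta}$ on $\Lambda^\circ$ outside a negligible event. The second claim follows from \eqref{eq.stab} with $t=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.smooth} and \ref{thm.cardy}]
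In the variable $z$, an $n^{-c}$-regular grid has spacing at least $Mn^{-c}/\pi\ge\lambda^I$, and its box lies in $\Lambda^\circ$. So Theorem \ref{thm.final} applies. In the smooth model $z/\rho=nx-\frac1{2\rho}(1,1)$, and $G$ is stationary. In the interpolated model $F_W$ has the law of $\bar g_n$. This proves both bounds in total variation.

For the last assertion of Theorem \ref{thm.cardy}, take the fixed grid through the corners of $D$ and the endpoints of $S$ and $T$. Open lattice paths lie in $\{\bar g_n>0\}$, and every path in $\{\bar g_n>0\}$ follows an open lattice path within one mesh. By Smirnov's theorem \cite{Smi}, which is insensitive to such changes in the discretization of the boundary (see \cite[Chapter 7]{BR}), the crossing probability for $\bar g_n$ tends to $|CX|$. Note that the map $x\mapsto x^1+e^{2i\pi/3}x^2$ makes the triangulation equilateral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rsw}]
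Consider the event that the top third of $\mathcal R$ has a positive left-right crossing and the bottom third has a negative one. For $F_W$ these two crossings are independent. By Lemma \ref{lem.rsw} and Theorem \ref{thm.final}, the event has probability bounded below for $f_n^\varphi$. When it occurs, every top-bottom path in $\mathcal R$ meets the nodal set, so a component of this compact set joins the left and right sides. On the other hand, a positive top-bottom crossing excludes such a component, and it also has probability bounded below.

Next, let $x$ be at distance at least $2n^{-c/2}$ from the boundary of $[0,\pi]^2$. By \eqref{eq.onearm} and Theorem \ref{thm.final}, a nodal domain crosses the annulus with center $x$ and radii $n^{-c}$ and $n^{-c/2}$ with probability $O(n^{-\beta c/2})$. The set of points which have this property, or are closer to the boundary, thus has mean area $O(n^{-\beta c/2})$. It contains every nodal domain of area greater than $4n^{-c}$. Markov's inequality gives the claim with $c_2=\beta c/5$.
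\end{proof}

\begin{thebibliography}{BMW21}

\bibitem[AGH18]{AGH}
R.~Arratia, S.~Garibaldi, and A.~W. Hales.
\newblock The van den Berg--Kesten--Reimer operator and inequality for infinite spaces.
\newblock {\em Bernoulli}, 24, 2018.

\bibitem[APP18]{APP}
J.~Angst, V.-H. Pham, and G.~Poly.
\newblock Universality of the nodal length of bivariate random trigonometric polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 370, 2018. arXiv:1610.05360.

\bibitem[BCP19]{BCP}
V.~Bally, L.~Caramellino, and G.~Poly.
\newblock Non universality for the variance of the number of real roots of random trigonometric polynomials.
\newblock {\em Probab. Theory Related Fields}, 174, 2019.

\bibitem[BG17]{BG}
V.~Beffara and D.~Gayet.
\newblock Percolation of random nodal lines.
\newblock {\em Publ. Math. IH\'ES}, 126:131--176, 2017.

\bibitem[BKS99]{BKS}
I.~Benjamini, G.~Kalai, and O.~Schramm.
\newblock Noise sensitivity of Boolean functions and applications to percolation.
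\newblock {\em Publ. Math. IH\'ES}, 90, 1999.

\bibitem[BMR20]{BMR}
D.~Beliaev, S.~Muirhead, and A.~Rivera.
\newblock A covariance formula for topological events of smooth Gaussian fields.
\newblock {\em Ann. Probab.}, 48, 2020.

\bibitem[BMW17]{BMW}
D.~Beliaev, S.~Muirhead, and I.~Wigman.
\newblock Russo--Seymour--Welsh estimates for the Kostlan ensemble of random polynomials.
\newblock arXiv:1709.08961, 2017.

\bibitem[BN20]{BN}
J.~van den Berg and P.~Nolin.
\newblock On the four-arm exponent for 2D percolation at criticality.
\newblock arXiv:2008.01606, 2020.

\bibitem[BR06]{BR}
B.~Bollob\'as and O.~Riordan.
\newblock {\em Percolation}.
\newblock Cambridge University Press, 2006.

\bibitem[BS02]{BS}
E.~Bogomolny and C.~Schmit.
\newblock Percolation model for nodal domains of chaotic wave functions.
\newblock {\em Phys. Rev. Lett.}, 88, 2002.

\bibitem[CNS01]{CNS}
F.~Camia, C.~M. Newman, and V.~Sidoravicius.
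\newblock Cardy's formula for some dependent percolation models.
\newblock arXiv:cond-mat/0111293, 2001.

\bibitem[CP26]{CP}
L.~Coutin and L.~Peralta.
\newblock Quantitative convergence of the nodal length of random trigonometric polynomials.
\newblock arXiv:2611.33436, 2026.

\bibitem[DNN19]{DNN}
Y.~Do, H.~H. Nguyen, and O.~Nguyen.
\newblock Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots.
\newblock arXiv:1912.11901, 2019.

\bibitem[GV20]{GV}
C.~Garban and H.~Vanneuville.
\newblock Bargmann--Fock percolation is noise sensitive.
\newblock {\em Electron. J. Probab.}, 25, 2020.

\bibitem[Kes87]{Kes}
H.~Kesten.
\newblock Scaling relations for 2D-percolation.
\newblock {\em Comm. Math. Phys.}, 109, 1987.

\bibitem[KKP96]{KKP}
A.~Khorunzhy, B.~Khoruzhenko, and L.~Pastur.
\newblock Asymptotic properties of large random matrices with independent entries.
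\newblock {\em J. Math. Phys.}, 37, 1996.

\bibitem[KST23]{KST}
L.~K\"ohler-Schindler and V.~Tassion.
\newblock Crossing probabilities for planar percolation.
\newblock {\em Duke Math. J.}, 172, 2023. arXiv:2011.04618.

\bibitem[KSW21]{KSW}
Z.~Kabluchko, A.~Sartori, and I.~Wigman.
\newblock Expected nodal volume for non-Gaussian random band-limited functions.
\newblock arXiv:2102.11689, 2021.

\bibitem[KY17]{KY}
A.~Knowles and J.~Yin.
\newblock Anisotropic local laws for random matrices.
\newblock {\em Probab. Theory Related Fields}, 169, 2017.

\bibitem[LM19]{LM}
R.~Lachi\`eze-Rey and S.~Muirhead.
\newblock Percolation of the excursion sets of planar symmetric shot noise fields.
\newblock arXiv:1910.14504, 2019.

\bibitem[MV20]{MV}
S.~Muirhead and H.~Vanneuville.
\newblock The sharp phase transition for level set percolation of smooth planar Gaussian fields.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2020.

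\bibitem[OS07]{OS}
R.~O'Donnell and R.~A. Servedio.
\newblock Learning monotone decision trees in polynomial time.
\newblock {\em SIAM J. Comput.}, 37, 2007.

\bibitem[Pit82]{Pitt}
L.~D. Pitt.
\newblock Positively correlated normal variables are associated.
\newblock {\em Ann. Probab.}, 10, 1982.

\bibitem[RV17]{RV}
A.~Rivera and H.~Vanneuville.
\newblock Quasi-independence for nodal lines.
\newblock arXiv:1711.05009, 2017.

\bibitem[Sar22]{Sar}
A.~Sartori.
\newblock On the universality of the Nazarov--Sodin constant.
\newblock arXiv:2208.04208, 2022.

\bibitem[Smi01]{Smi}
S.~Smirnov.
\newblock Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 333, 2001.

\bibitem[SS11]{SS}
O.~Schramm and S.~Smirnov.
\newblock On the scaling limits of planar percolation. With an appendix by C.~Garban.
\newblock {\em Ann. Probab.}, 39, 2011.

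\end{thebibliography}

\end{document}
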